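# Exact Pump/Probe Response of the Fermi Edge Singularity–Exciton Hybrid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the heavy-hole model for the coherent pump/probe response of a doped two-subband quantum well. For a probe that precedes the pump by any time $T$, we obtain the complex strengths of the Fermi edge and exciton peaks as Fredholm determinants with explicit kernels. They hold to all orders in the electron–hole interaction and in the pump-induced self-energies. At long delays the two strengths beat with algebraic factors $T^{-\delta/\pi}$ and $T^{-(1-\delta/\pi)}$, where $\delta$ is the phase shift at the Fermi level. The product of the two beat terms falls off as $1/T$ whatever the interaction and the exciton width. For a weak pump and a narrow exciton the peaks oscillate in quadrature, whereas two discrete levels would oscillate in antiphase. The long-delay line shapes are found in closed form.

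---

A pump pulse that arrives after the probe can only perturb a polarization that is already decaying. The signal at such negative delays is therefore a direct record of coherent dynamics [1]. For discrete lines, the pump multiplies each oscillating dipole by a delay-dependent complex number [2]. In a doped quantum well (QW), however, the absorption edge is the Fermi edge singularity (FES). It consists of infinitely many lines, in which the photoexcited pair is accompanied by soft excitations of the Fermi sea (FS) [3]. If an empty subband lies just above the Fermi level, its exciton hybridizes with the FES [4].

Shahbazyan, Primozich, Perakis, and Chemla [5] studied this hybrid using an effective Hamiltonian in which an off-resonant pump makes the band dispersions time dependent [6]. By integrating coupled-cluster equations numerically, they found that oscillator strength moves between the two peaks as the delay is varied, and that the Hartree–Fock approximation (HFA) misses the effect. They did not obtain the law of this exchange. Later analytic work has treated the linear absorption of the hybrid [7] and the long-time nonlinear response of a single edge to resonant pulses [8]. Nonlinear spectra with two coupled thresholds have been computed by evaluating determinants numerically [9]. To our knowledge, the pump/probe response of the hybrid has not been solved analytically.

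Here we give such a solution. As in Ref. [5], we take spinless electrons at zero temperature, a static hole, and an s-wave interaction. With the hole present, each electron has the Hamiltonian ($\hbar=1$)

$$h=h_0-\sum_{i,j=1}^{2}v_{ij}|u_i\rangle\langle u_j| . \tag{1}$$

Here $h_0$ describes two subbands of finite width, $|u_i\rangle$ is the orbital of subband $i$ at the hole, and $v_{ij}$ is real and symmetric with $v_{ii}>0$. In the ground state $|0\rangle$, the lowest $N$ levels $|k\rangle$ of subband 1, with energies $\epsilon_k$, are filled. The dipole operator $U^\dagger$ creates the hole and an electron in the orbital $|\mu\rangle=\sum_i\mu_i|u_i\rangle$. We denote the many-body Hamiltonian by $H$, with energies measured from that of $|0\rangle$. At long times, the two peaks contribute to the linear polarization the terms

$$P_0(t)\simeq\sum_{a=F,X}c_a\,(it)^{-x_a}e^{-i\omega_at},\qquad x_F=(1-\beta)^2,\quad x_X=\beta^2, \tag{2}$$

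where $\beta=\delta(E_F)/\pi$ [3,10]. The splitting $\omega_b=\omega_X-\omega_F=E_X-E_F$ is complex, because the exciton resonance $E_X$ has a width $\gamma=-\mathrm{Im}\,E_X$.

We show that the pump multiplies each term of Eq. (2) by a complex strength $R_a(T)$, which we find at every delay [Eqs. (9) and (13)]. From it we derive the law of the exchange [Eqs. (17) and (18)] and the line shapes [Eq. (22)].

*Theory.*— Let the pump act during $|t|<t_p$, and let a $\delta$-function probe arrive at $t=-T<-t_p$. The pump enters through a Hermitian self-energy matrix $\Sigma_{ijk}(t)$ of arbitrary strength and shape. Its one-electron scattering operator is

$$S=\mathcal T\exp\Big[-i\int dt\,e^{iht}\Sigma(t)e^{-iht}\Big].$$

Apart from a constant and a dephasing factor $e^{-\gamma_0(t+T)}$, the polarization after the pump is

$$P(t,T)=\langle0|U e^{-iHt}\hat S e^{-iHT}U^\dagger|0\rangle . \tag{3}$$

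Here $\hat S$ is the second-quantized form of $S$ times a phase $e^{i\chi}$. This phase adds the Stark shift of the hole, taken as $k$ independent, and removes the phase acquired by the hole-free FS. We make three assumptions.

(i) As in Ref. [5], the pump leaves the hole-free FS unexcited, multiplying each state of subband 1 by a phase $e^{-i\theta(\epsilon_k)}$. This is exact for $\Sigma_{12}=0$. Otherwise it neglects real Raman transitions between the subbands.

(ii) Band parameters and self-energies are analytic in energy away from the band edges.

(iii) The bare exciton level and $\mathrm{Re}\,E_X$ lie between $E_F$ and the bottom of subband 2.

Write $S=e^{-i\theta(h)}+K$, with $\theta$ continued smoothly outside subband 1. By Duhamel's formula, the hole potential changes both $S$ and $e^{-i\theta(h)}$ by time integrals of finite-rank operators built from propagated local orbitals. By (i), the rest of $K$ acts within subband 2, where the eigenstates of $h$ below that subband have normalizable components. Hence, in the eigenbasis of $h$, the kernel $K(E,E')$ has no $\delta$-function part and is smooth across $E_F$, provided $E$ lies below subband 2. Only such $E$ will be needed.

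We first solve a finite system. Let $|n\rangle$ be the real eigenstates of $h$, with energies $E_n$ and creation operators $c_n^\dagger$. The $N$ lowest are labeled $q$ (block $<$), and the others $p$ (block $>$). Projecting the eigenvalue equation onto $|k\rangle$ gives

$$\langle n|k\rangle=\frac{u_k\,g_n}{\epsilon_k-E_n},\qquad u_k=\langle u_1|k\rangle,\quad g_n=\sum_jv_{1j}\langle n|u_j\rangle . \tag{4}$$

Although the interaction has rank two, this is a Cauchy matrix, because only one subband is occupied. It can be inverted as in the single-band linear problem [11].

By Eq. (4), every occupied orbital has components $g_nf(E_n)$, where $f(z)$ vanishes at infinity and has at most simple poles at $\epsilon_1,\dots,\epsilon_N$. Define

$$C(z)=\prod_q(z-E_q)\Big/\prod_{k\le N}(z-\epsilon_k).$$

The choice $f=C(z)/[g_qC'(E_q)(z-E_q)]$ gives the orbital whose $<$ components are $\delta_{qq'}$. Its $>$ components are

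$$s_{pq}=\frac{g_pC(E_p)}{g_qC'(E_q)\,(E_p-E_q)} . \tag{5}$$

Subtracting an occupied orbital from $|\mu\rangle$ does not change $U^\dagger|0\rangle$. Therefore

$$U^\dagger|0\rangle=Z\sum_p\phi_pc_p^\dagger\,\exp\Big(\sum_{p'q}s_{p'q}c_{p'}^\dagger c_q\Big)|Q\rangle,\qquad \phi=\mu_>-s\mu_< , \tag{6}$$

where $|Q\rangle$ has the $<$ block filled and $Z=\langle Q|0\rangle$. This is the Slater determinant with columns $(1;s)$ and $(0;\phi)$. Its amplitude on a state with $n+1$ particles $p$ and $n$ FS holes $q$ is, up to a sign, $Z\det[\phi_p,s_{pq}]$.

During the delay, $s$ and $\phi$ become $(s_T)_{pq}=s_{pq}e^{-i(E_p-E_q)T}$ and $(\phi_T)_p=\phi_pe^{-iE_pT}$, apart from an overall phase. The pump then multiplies the columns by $S$. Introduce

$$D=e^{i\chi}\det S_{<<},\qquad Y=K-K_{\cdot<}S_{<<}^{-1}K_{<\cdot},$$
$$L=S_{<<}^{-1}S_{<>}=e^{i\theta}Y_{<>},\qquad M=S_{>>}-S_{><}L=e^{-i\theta}+Y_{>>}. \tag{7}$$

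The constant $D$ is the amplitude for the relaxed FS to survive the pump. Like $K$, the kernel $Y$ is smooth across $E_F$. The new upper block is $S_{<<}(1+Ls_T)$. Column operations that reduce it to unity restore the form (6), with

$$Z'=ZD\det(1+Ls_T),\qquad \phi'=M(1+s_TL)^{-1}\phi_T,$$
$$s'=\big[S_{><}+Ms_T(1+Ls_T)^{-1}\big]S_{<<}^{-1}. \tag{8}$$

Equations (5)–(8) give the amplitude of every line in the pump/probe spectrum. In particular, the line with final state $c_p^\dagger|Q\rangle$ is multiplied by $R(E_p,T)$, where

$$R(E,T)=D\det(1+Ls_T)\,\frac{[M(1+s_TL)^{-1}\phi_T](E)}{\phi_T(E)} . \tag{9}$$

Zeros of the determinants in intermediate steps are removable by continuity.

We now let the level spacing $\lambda$ tend to zero. With $G_j(z)=\langle u_j|(h_0-z)^{-1}|u_j\rangle$, the Jost function and the phase shift are

$$W=(1-v_{11}G_1)(1-v_{22}G_2)-v_{12}^2G_1G_2,\qquad \delta(E)=-\arg W(E+i0).$$

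The resonance $E_X$ is a zero of $W(E+i0)$ continued below the real axis, which we take to be simple. Below the bare exciton level, $v_{11}+v_{12}^2G_2/(1-v_{22}G_2)$ is positive, so that $0<\beta<1$. Since $E_n=\epsilon_n-\lambda\delta/\pi$,

$$C(z)=\exp\Big[\frac1\pi\int_{-\infty}^{E_F}\frac{\delta(\epsilon)\,d\epsilon}{z-\epsilon}\Big]. \tag{10}$$

Close to an occupied level the discrete product behaves as

$$C(z)=|C|\,\frac{\sin[\pi(z-E_q)/\lambda]}{\sin[\pi(z-E_q)/\lambda-\delta]},$$

where $|C|=|C(E_q+i0)|$ is given by Eq. (10). Thus $C'(E_q)=-\pi|C|/(\lambda\sin\delta)$. Normalizing the states (4) gives $g_n=\sqrt\lambda\,g(E_n)$, with $g=\sin\delta/(\pi\sqrt\nu)$ and $\nu=u_k^2/\lambda$. For energy-normalized states, Eq. (5) becomes

$$s(E,E')=\frac{A(E)B(E')}{E-E'},\qquad A=gC,\qquad B=-\frac{\sqrt\nu}{|C|}. \tag{11}$$

Above the bottom of subband 2, $g$ has two channel components, which are summed over. A bound state below subband 1 keeps the discrete form (5).

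Put $\xi=E-E_F$ and $\eta=E_F-E'$. By Eq. (10), $|C|$ diverges with the exponent $\beta$ and the same coefficient on both sides of $E_F$. Consequently,

$$A\simeq A_0\xi^{-\beta},\qquad B\simeq B_0\eta^{\beta},\qquad A_0B_0=-\frac{\sin\pi\beta}{\pi},$$
$$\phi(E)\simeq\rho A(E)\simeq\phi_F\xi^{-\beta},\qquad \rho=-\int^{E_F}\frac{B(E')\mu(E')}{E_F-E'}\,dE', \tag{12}$$

with $\phi_F=\rho A_0$. We assume that both peaks are optically active.

Equations (4)–(9) are algebraic identities. The long-time limits below are taken order by order in the number of FS pairs, as is customary for the edge problem. We do not give uniform error bounds.

*Analytical results.*— We begin with the peak strengths at arbitrary delay. As $E\to E_F$, the contribution of $Y_{>>}$ to the numerator of Eq. (9) stays bounded, while $\phi(E)$ diverges. The ratio in Eq. (9) therefore tends to

$$e^{-i\theta(E_F)}\big[1-b\,(1+Ls_T)^{-1}L\phi_T\big],\qquad b(E')=\frac{B(E')e^{iE'T}}{\rho\,(E_F-E')}.$$

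The bracket is the factor by which the rank-one term $-L\phi_Tb$ changes the determinant. Hence

$$R_F(T)=De^{-i\theta(E_F)}\det(1+L\tilde s_T),\qquad \tilde s(E,E')=s(E,E')-\frac{\phi(E)B(E')}{\rho\,(E_F-E')}, \tag{13}$$

where $\tilde s_T=\tilde s\,e^{-i(E-E')T}$. Near $E_F$ the kernel of $L\tilde s_T$ is bounded by the integrable function $\mathrm{const}\times\eta^{\beta-1}$, so the Fredholm series converges.

For the exciton, note that $\sin\delta$, $\cos\delta$, and the subband-2 component of $|E\rangle$ each equal an analytic function divided by $|W(E)|$. The same is then true of $A(E)$, $\phi(E)$, and $Y(E,\cdot)$. The factor $1/|W|$ cancels in Eq. (9), which can thus be continued to the resonance. We define $R_X(T)=R(E_X,T)$.

These two numbers multiply the entire singularities, and not just single lines. The FES is built from final states whose particles and holes all lie within a small energy $\xi\sim1/t$ of $E_F$. There $s$ is of order $1/\xi$. By Eq. (12), multiplying $s$ by a bounded kernel gives $O(1)$ if the kernel stands on the left, and $O(\xi^{-\beta})$ if it stands on the right. Equation (8) then yields

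$$s'=e^{-i\theta}s_Te^{i\theta}+O(\xi^{-\beta}).$$

Thus $s'/s_T\to1$ for soft pairs, and every amplitude $Z'\det[\phi',s']$ is $R_F$ times its unpumped value.

The exciton peak is built from states with one particle at a finite energy $E$ and all others soft. On expanding the determinant along the row $E$, the term containing $\phi'(E)$ exceeds the others by a factor $\xi^{\beta-1}$. The amplitude is therefore multiplied by $R(E,T)$, and the integral over $E$ picks up the pole of $1/|W|^2$ at $E_X$. For $t\to\infty$ at any fixed $T$,

$$P(t,T)\simeq\sum_aR_a(T)\,c_a\,[i(t+T)]^{-x_a}e^{-i\omega_a(t+T)} . \tag{14}$$

The pump leaves the edge exponent unchanged, but makes the singularity two-sided. For $\gamma_0\to0$, the absorption is proportional to $|\omega-\omega_F|^{x_F-1}$ times $|R_F|\sin(\pi x_F-\arg R_F)$ above threshold, and times $\mathrm{Im}\,R_F$ below it. To first order in the pump intensity, Eq. (13) reduces to a double integral,

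$$R_F(T)=De^{-i\theta(E_F)}+\int_{E_F}dE\int^{E_F}dE'\,K(E',E)\,\tilde s(E,E')\,e^{-i(E-E')T}. \tag{15}$$

We turn to long delays, again at arbitrary pump strength. In the Fredholm series for Eqs. (9) and (13), deform the particle contours downward and the hole contours upward. Contributions come from $E_F$, from the pole at $E_X$, and from the band edges and the bound state. The last two produce beats at other frequencies, which we leave aside.

For a function $f=\check f/|W|$ with $\check f$ analytic, define its exciton component by

$$f_X=\Big[\frac{-2\pi i}{W_+'(E_X)W_-(E_X)}\Big]^{1/2}\check f(E_X), \tag{16}$$

where $W_\pm$ continue $W(E\pm i0)$. The pole contributes $f_{1X}f_{2X}e^{-iE_XT}$ to $\int dE\,f_1f_2\,e^{-iET}$. For a narrow resonance, $f_X$ is the overlap with the normalized exciton state. A subscript $F$ on $Y$ denotes its value at $E_F$.

Both $s$ and $\tilde s$ are homogeneous of degree $-1$ at the Fermi level. Each additional pair located there thus costs a factor $1/T$, and the leading term at each frequency comes from the lowest order. The nonoscillating parts tend to

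$$R_F^\infty=De^{-i\theta(E_F)},\qquad R_X^\infty=D\big[e^{-i\theta(E_X)}+Y_{XX}\big].$$

The leading beat in $R_F$ comes from $\mathrm{Tr}\,L\tilde s_T$, with the particle at the pole and the hole at $E_F$. The second term of $\tilde s$ dominates and gives

$$\delta R_F\simeq-DY_{FX}\,\phi_X\,\frac{B_0}{\rho}\,e^{-i\omega_bT}\int_0^\infty d\eta\,\eta^{\beta-1}e^{-i\eta T}.$$

The leading beat in $R_X$ comes from $Y_{>>}\phi_T$, with the particle at $E_F$:

$$\delta R_X\simeq DY_{XF}\,\frac{\phi_F}{\phi_X}\,e^{i\omega_bT}\int_0^\infty d\xi\,\xi^{-\beta}e^{-i\xi T}.$$

Using Eq. (12) and $\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin\pi\beta$, we obtain

$$\delta R_F\simeq DY_{FX}\,r\,\frac{e^{-i\omega_bT}}{(iT)^{\beta}},\qquad \delta R_X\simeq \frac{DY_{XF}}{r}\,\frac{e^{i\omega_bT}}{(iT)^{1-\beta}}, \tag{17}$$

with $r=\phi_X/[\phi_F\Gamma(1-\beta)]$. It follows that

$$\boxed{\;\delta R_F(T)\,\delta R_X(T)\simeq\frac{D^2\,Y_{FX}Y_{XF}}{iT}\;} \tag{18}$$

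The dipole moments have dropped out. The delay dependence of the product involves neither the phase shift, nor the splitting, nor the exciton width. The pump changes only the prefactors in Eq. (17).

Equation (14) describes frequencies within $1/T$ of a peak. For the full line shapes we need $t$ and $T$ both long, with an arbitrary ratio. This calculation also provides a second derivation of Eq. (17).

Return to a finite spacing $\lambda$, and set $p=N+m$ and $q=N+1-l$. Near $E_F$ the products in Eq. (5) become Gamma functions:

$$s_{ml}=-\frac{\sin\pi\beta}{\pi}\,\frac{\Gamma(m-\beta)\Gamma(l+\beta)}{(m+l-1)\Gamma(m)\Gamma(l)},\qquad \phi_m=\phi_F\lambda^{1/2-\beta}\,\frac{\Gamma(m-\beta)}{\Gamma(m)}. \tag{19}$$

Represent level $N+m$ by $\zeta^{m-1}$. A telescoping binomial sum shows that

$$\zeta^{-l}+\sum_{m\ge1}s_{ml}\zeta^{m-1}=(1-\zeta)^\beta\big[(1-\zeta)^{-\beta}\zeta^{-l}\big]_-,$$

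where $[\ ]_-$ keeps the negative powers. Likewise, $\sum_m\phi_m\zeta^{m-1}=\phi_1(1-\zeta)^{\beta-1}$. The soft orbitals are therefore those of a filled sea multiplied by $(1-\zeta)^{-\sigma}$. Here $\sigma=-\beta$ for $N$ soft electrons, and $\sigma=1-\beta$ for $N+1$.

The operator $J_{-n}=\sum_lc_{l+n}^\dagger c_l$ multiplies orbitals by $\zeta^n$. These seas are thus the coherent states of Ref. [12], obtained by applying $\exp(\sigma\sum_{n>0}J_{-n}/n)$ to the filled sea; we call them $|\sigma\rangle$. The two components of $U^\dagger|0\rangle$ are $Z\phi_1|1-\beta\rangle$ and $Z\phi_Xc_X^\dagger|-\beta\rangle$, where $c_X^\dagger$ stands for the pole contribution.

We omit the phases $e^{-i\omega_at}$ for the moment. From $[J_n,J_{-n'}]=n\delta_{nn'}$ we have $\langle\sigma|e^{-iHt}|\sigma\rangle=(i\lambda t)^{-\sigma^2}$ for $\lambda t\ll1$. This reproduces Eq. (2) and shows that

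$$r^2=c_X/c_F .$$

The ratio $r$ is therefore fixed, up to a sign, by the linear spectrum.

By Eq. (8), $\hat S$ acts on the two components as $R_F^\infty$ and $R_X^\infty$, and connects them through

$$D\sqrt\lambda\,\big(Y_{FX}\,\psi^\dagger c_X+Y_{XF}\,c_X^\dagger\psi\big),\qquad \psi^\dagger=\sum_{\rm soft}c_n^\dagger .$$

Levels above and below $E_F$ enter with the same coefficient. This is because $Y$ is continuous, and the factor $e^{i\theta}$ in $L$ cancels the phase of the remaining soft excitations. Terms with more soft operators are smaller by $1/t$ or $1/T$.

Using $[J_{\pm n},\psi^\dagger]=\psi^\dagger$ to normal order the exponentials, we find

$$\langle\sigma'|e^{-iHt}\psi^\dagger e^{-iHT}|\sigma\rangle=(i\lambda t)^{-\sigma'}(i\lambda T)^{\sigma}\,[i\lambda(t+T)]^{-\sigma\sigma'}. \tag{20}$$

For $\psi$, the first two exponents change sign. Such products of power laws also occur for a single edge [8].

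Insert $(\sigma,\sigma')=(-\beta,1-\beta)$ for $\psi^\dagger$, and the reverse for $\psi$. After dividing by the linear terms, all powers of $\lambda$ cancel, and

$$P(t,T)\simeq\sum_ac_a\,[i(t+T)]^{-x_a}e^{-i\omega_a(t+T)}\Big[R_a^\infty+\delta R_a(T)\Big(1+\frac Tt\Big)^{\kappa_a}\Big]. \tag{21}$$

Here $\kappa_F=1-\beta$ and $\kappa_X=\beta$, and the coefficients $\delta R_a$ coincide with Eq. (17). For $t\gg T$, Eq. (21) agrees with Eq. (14).

The differential absorption $\Delta\alpha$ is the real part of the Fourier transform of $P(t,T)-P_0(t+T)$, which vanishes before the pump arrives. The substitution $t=Tt'$ turns this transform into the integral representation of Tricomi's function $\Psi$. Near peak $a$,

$$\Delta\alpha\propto\mathrm{Re}\Big\{c_aT(iT)^{-x_a}e^{-y}\Big[(R_a^\infty-1)\,\Psi(1,2-x_a;y)+\delta R_a\,\Gamma(1-\kappa_a)\,\Psi(1-\kappa_a,2-x_a;y)\Big]\Big\}, \tag{22}$$

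where $y=[\gamma_0-i(\omega-\omega_a)]T$. This form requires $1/T$, $\gamma_0$, and $|\omega-\omega_a|$ to be small compared with $1/t_p$, $|\omega_b|$, and the distances to the band edges. The value of $y$ is arbitrary. The beats are best seen for $\gamma T\lesssim1$, a window that is open because $\gamma\propto v_{12}^2$.

These results identify the signature of the dynamical FS response. Suppose the FES were a bound state, as it is in the HFA [5]. A two-level calculation then gives $\delta R_F\,\delta R_X=S_{FX}S_{XF}$, independent of delay. For a weak pump this product is real and negative, so the real parts of the two strengths oscillate in antiphase.

For the actual hybrid, with a weak pump and a narrow resonance, we have $Y_{XF}=-i\Lambda$ and $Y_{FX}=-i\Lambda^*$, where $\Lambda=\int dt\,e^{i\omega_bt}\langle X|\Sigma(t)|E_F\rangle$. Equation (18) becomes

$$\delta R_F\,\delta R_X\simeq i|\Lambda|^2/T . \tag{23}$$

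The phases of the two beat terms now add up to $\pi/2$ instead of $\pi$. Their real parts are in quadrature for every $\beta$. The total absorption is still conserved, since the pump cannot alter $P$ at the instant of the probe. The strength lost by one peak is thus not gained by the other at the same delay, and the balance lies in the wings.

The exchange does not require the pump to change the effective masses, which is the mechanism emphasized in Ref. [5]. Consider rigid shifts $\Sigma_1(t)$ and $\Sigma_2(t)$ of the two subbands. Project $h|E_F\rangle=E_F|E_F\rangle$ onto the bare exciton $|x\rangle$, of energy $\epsilon_x$. To lowest order in $v_{12}$ this gives

$$\Lambda=\frac{v_{12}\langle x|u_2\rangle\langle u_1|E_F\rangle}{\epsilon_x-E_F}\int dt\,e^{i\omega_bt}\,[\Sigma_2(t)-\Sigma_1(t)] .$$

Unequal Stark shifts are therefore sufficient.

In conclusion, we have solved the heavy-hole model of the pumped FES–exciton hybrid for all delays at which the probe precedes the pump. The exchange of oscillator strength found numerically in Ref. [5] obeys, at long delays, two power laws whose exponents add up to one. Either exponent measures the phase shift at the Fermi level. The product rule (18), from which the exciton width and the common dephasing cancel, distinguishes a Fermi edge from a bound state. Overlapping pulses, hole recoil, real Raman transitions, and interactions between photoexcited pairs lie outside this treatment.

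---

[1] B. Fluegel *et al.*, Phys. Rev. Lett. **59**, 2588 (1987).

[2] C. Ott *et al.*, Science **340**, 716 (2013); A. Blättermann *et al.*, arXiv:1403.2609.

[3] G. D. Mahan, Phys. Rev. **163**, 612 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[4] J. F. Mueller, Phys. Rev. B **42**, 11189 (1990); M. S. Skolnick *et al.*, Phys. Rev. B **43**, 7354 (1991); W. Chen *et al.*, Phys. Rev. B **45**, 8464 (1992).

[5] T. V. Shahbazyan, N. Primozich, I. E. Perakis, and D. S. Chemla, Phys. Rev. Lett. **84**, 2006 (2000); arXiv:cond-mat/9906342.

[6] N. Primozich, T. V. Shahbazyan, I. E. Perakis, and D. S. Chemla, Phys. Rev. B **61**, 2041 (2000); I. E. Perakis and T. V. Shahbazyan, arXiv:cond-mat/0001279.

[7] V. V. Mkhitaryan and M. E. Raikh, arXiv:1005.0873.

[8] D. Porras, J. Fernández-Rossier, and C. Tejedor, Phys. Rev. B **63**, 245321 (2001).

[9] L. P. Lindoy, Y.-W. Chang, and D. R. Reichman, arXiv:2206.01799; J. Wang, arXiv:2207.10501.

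[10] M. Combescot and P. Nozières, J. Phys. (Paris) **32**, 913 (1971).

[11] D. R. Penn, S. M. Girvin, and G. D. Mahan, Phys. Rev. B **24**, 6971 (1981); G. D. Mahan, Phys. Rev. B **25**, 5021 (1982); K. Ohtaka and Y. Tanabe, Rev. Mod. Phys. **62**, 929 (1990).

[12] K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969).
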